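\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Gaps between zeros over large number fields]{Gaps between the zeros of $L$-functions over large number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Littlewood and Siegel proved that the gaps between the ordinates of the zeros of a Dirichlet $L$-function tend to zero as the height or the conductor grows. We prove a version of their theorem which is uniform over all number fields. If $L$ is an entire $L$-function of any rank over $K$ which satisfies the Ramanujan bound, then every gap has length at most $(\pi/2+o(1))/\log\log\log d_K$. The proof uses the Riemann Hypothesis for $\zeta_K$, of which proofs have recently appeared, and assumes nothing about the zeros of $L$. With no hypothesis at all, we show that the zeros of $L(s,\Pi\times\tilde\Pi)$ approach the real axis as the rank, the field or the conductor grows.
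\end{abstract}

\maketitle

\section{Introduction}

The nontrivial zeros $\rho=\beta+i\gamma$ of an $L$-function lie in the strip $0\le\beta\le1$. By a \emph{gap} we mean an open interval containing none of the ordinates $\gamma$. This makes sense whether or not the zeros are on the critical line.

Littlewood \cite{Li} proved that the gaps of the Riemann zeta function near height $T$ have length $O(1/\log\log\log T)$, and Hall and Hayman \cite{HH} obtained the constant $\pi/2+o(1)$. Siegel \cite{Si} treated Dirichlet $L$-functions uniformly in the modulus. Zhao \cite{Zh} has extended these results to general $L$-functions, with bounds which depend on the degree as well as on the conductor.

Much less is known when the degree grows. Hoffstein \cite{Ho} showed that the zeta function of a number field of large degree has a zero with $|\gamma|\le0.87+o(1)$. Odlyzko \cite{Od} announced $0.54+o(1)$, and Trudgian and Zuniga-Alterman \cite{TZ} recently proved $0.58$. Odlyzko asked whether the zeros in fact approach the real axis, how quickly, and in what numbers.

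For Dedekind zeta functions that problem is overtaken by the proofs of the Extended Riemann Hypothesis which appeared in late 2026; see \cite[Theorem~1.1]{Liu} and the works cited there. Those proofs do not cover general Hecke characters of infinite order, elliptic curves, or Rankin--Selberg convolutions. In this paper we answer Odlyzko's questions for such $L$-functions, by showing the following:

\begin{itemize}
\item The Riemann Hypothesis for the single function $\zeta_K$ forces all gaps, at all heights, of all tempered $L$-functions over $K$ to shrink to zero as the discriminant of $K$ grows.
\item Without any form of the Riemann Hypothesis or of the Ramanujan conjecture, the lowest zero of $L(s,\Pi\times\tilde\Pi)$ tends to the real axis, uniformly over all ranks and all fields.
\end{itemize}

In both cases we give a rate and a lower bound for the number of zeros. The results are stated in Section~\ref{sec:L}. Section~\ref{sec:example} describes a family for which the classical method gives nothing. We prove the first result in Section~\ref{sec:gaps} and the second in Section~\ref{sec:RS}.

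\section{$L$-functions}\label{sec:L}

Let $K$ be a number field and let $d_K$ be the absolute value of its discriminant. Put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\CC(s)=\Gamma_\R(s)\Gamma_\R(s+1)$. A \emph{tempered $L$-function of rank $n$ over $K$} is an Euler product
\begin{equation}\label{eq:euler}
L(s)=\prod_{\mathfrak p}\prod_{k=1}^n\bigl(1-\alpha_k(\mathfrak p)N\mathfrak p^{-s}\bigr)^{-1},
\qquad |\alpha_k(\mathfrak p)|\le1,
\end{equation}
such that, for some $q\ge1$ and some complex numbers $\nu_{v,k}$ with $\Re\nu_{v,k}\ge0$, the function
\begin{equation}\label{eq:completed}
\Lambda(s)=(d_K^nq)^{s/2}\prod_{v\mid\infty}\prod_{k=1}^n\Gamma_{K_v}(s+\nu_{v,k})\,L(s)
\end{equation}
is entire of order one and satisfies $\Lambda(s)=\omega\overline{\Lambda(1-\bar s)}$ with $|\omega|=1$. Examples come from unitary Hecke characters other than powers of the norm, and from tempered cuspidal representations of $GL_n$ over $K$ with $n\ge2$. The nontrivial zeros are the zeros of $\Lambda$.

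Every completed $L$-function in this paper can be written as
\begin{equation}\label{eq:overQ}
\Lambda(s)=Q^{s/2}\prod_{j=1}^d\Gamma_\R(s+\mu_j)\,L(s).
\end{equation}
In the case \eqref{eq:completed} the degree is $d=n[K:\Q]$. The analytic conductor at height $T$ is
\[
C(T)=Q\prod_{j=1}^d\bigl(3+|\mu_j+iT|\bigr),\qquad C=C(0).
\]
Note that $\log C(T)\ge d$. We let $N(T,\delta)$ be the number of nontrivial zeros with $|\gamma-T|<\delta$, counted with multiplicity, and we abbreviate
\[
H_\varepsilon(\delta)=\exp\exp\Bigl(\frac{\pi/4+\varepsilon}{\delta}\Bigr).
\]

\begin{theorem}\label{thm:gaps}
For every $\varepsilon>0$ there is a $\delta_0>0$, depending only on $\varepsilon$, with the following property. Let $K$ be a number field such that the nontrivial zeros of $\zeta_K$ have real part $\frac12$, and let $L$ be a tempered $L$-function of rank $n$ over $K$. Then for all real $T$ and all $0<\delta\le\delta_0$,
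\begin{equation}\label{eq:main}
N(T,\delta)\ge\frac{\log C(T)}{H_\varepsilon(\delta)}-n.
\end{equation}
In particular $L$ has a nontrivial zero with
\begin{equation}\label{eq:rate}
|\gamma-T|\le\frac{\pi/4+o(1)}{\log\log\log\bigl(C(T)^{1/n}\bigr)}
\end{equation}
as $C(T)^{1/n}\to\infty$, uniformly in $K$, $n$, $L$ and $T$.
\end{theorem}

According to \cite[Theorem~1.1]{Liu}, the hypothesis on $\zeta_K$ holds for every $K$. That work is a recent preprint whose proof we have not checked, so we have kept the hypothesis in the statement.

Since $C(T)^{1/n}\ge d_K$, the theorem contains the bound given in the abstract. The exponent $1/n$ cannot be removed, because the powers of $L$ have the same gaps as $L$. For a fixed field we recover the classical rate and do not improve it. What is new is that the degree of $K$ costs nothing.

\begin{corollary}\label{cor:finite}
Assume the Riemann Hypothesis for Dedekind zeta functions, and let $u>0$. Only finitely many number fields carry a tempered $L$-function, of any rank, with a gap of length $u$. Up to twisting by powers of the norm, only finitely many unitary Hecke characters, over all number fields together, have an $L$-function with a gap of length $u$.
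\end{corollary}

Our second theorem is unconditional. It allows nontempered representations, but it concerns only the height $T=0$.

\begin{theorem}\label{thm:RS}
For every $\varepsilon>0$ there is a $\delta_0>0$, depending only on $\varepsilon$, with the following property. Let $\Pi$ be a unitary cuspidal automorphic representation of $GL_n$ over a number field $K$. Then for $0<\delta\le\delta_0$ the function $L(s,\Pi\times\tilde\Pi)$, with analytic conductor $C$, satisfies
\[
N(0,\delta)\ge\frac{\log C}{H_\varepsilon(\delta)}-1.
\]
In particular it has a nontrivial zero with $|\gamma|\le(\pi/4+o(1))/\log\log\log C$ as $C\to\infty$, uniformly in $K$, $n$ and $\Pi$.
\end{theorem}

Here $\log C\ge n^2[K:\Q]$. So for fixed $\delta$ and large $n$ there are $\gg_\delta n^2[K:\Q]$ zeros within $\delta$ of the real axis, whatever $\Pi$ may be.

Our method leaves the following open.

\begin{question}
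Do the gaps of cuspidal $L$-functions over $K$ tend to zero with growing $d_K$ if the Ramanujan bound is not assumed?
\end{question}

\begin{question}
Does Theorem~\ref{thm:RS} hold at every height $T$?
\end{question}

\section{An elliptic curve in a class field tower}\label{sec:example}

The classical method compares $L(s)$ with $\zeta(s)^d$ to the right of the critical strip. It gives a bound tending to zero only when the conductor outweighs this comparison, that is, when $C(T)^{1/d}\to\infty$. That condition fails in natural families.

Martinet \cite{Ma} showed that $\Q(\cos\frac{2\pi}{11},\sqrt{-46})$ has an infinite $2$-class field tower. The fields $K$ in the tower are totally complex and have $d_K^{1/[K:\Q]}<92.4$. Let $E/\Q$ be an elliptic curve of conductor $11$. By solvable base change \cite{La}, the function $L(s+\frac12,E/K)$ is a tempered $L$-function of rank $2$ over $K$, with $q\le11^{[K:\Q]}$ and all $\nu_{v,k}=\frac12$. Therefore
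\[
C(T)^{1/d}\le92.4\sqrt{11}\,\bigl(\tfrac92+|T|\bigr)
\]
throughout the tower. Nevertheless, given the Riemann Hypothesis for $\zeta_K$, Theorem~\ref{thm:gaps} bounds every gap by $(\pi/2+o(1))/\log\log[K:\Q]$.

The reason is that a gap has to be produced by the primes of small norm, and $K$ does not have enough of them. Ihara \cite{Ih} and Tsfasman and Vl\u adu\c t \cite{TV} showed that, under the Riemann Hypothesis for the fields in a tower, those primes can at most cancel the discriminant and the $\Gamma$-factors in the explicit formula. We need a quantitative form of this statement with something to spare. We also need test functions which remain small at zeros off the critical line.

\section{An upper bound on the gaps}\label{sec:gaps}

\subsection{The explicit formula}

The next two lemmas will be applied to tempered $L$-functions, to $\zeta_K$, and to $L(s,\Pi\times\tilde\Pi)$. They use only the following properties, in the notation of \eqref{eq:overQ}.

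\begin{enumerate}
\item[(a)] We have $-L'/L(s)=\sum_{m\ge2}b(m)m^{-s}$, converging absolutely for $\Re s>1$, and $|b(m)|\le d\,m\log m$.
\item[(b)] We have $d\ge1$, $Q\ge1$ and $\Re\mu_j\ge-1$.
\item[(c)] For $r=0$ or $r=1$, the function $\xi(s)=(s(s-1))^r\Lambda(s)$ is entire of order one, and $\xi(s)=\omega\overline{\xi(1-\bar s)}$ with $|\omega|=1$.
\end{enumerate}

Sums over $\rho$ run over the zeros of $\xi$. Implied constants are absolute unless a dependence is shown.

Call $F:\R\to\R$ \emph{admissible} if it is even and twice continuously differentiable, and $F$, $F'$ and $F''$ are $O_F(e^{-3|x|/2})$. Its transform is
\[
\Phi_F(z)=\int_{-\infty}^\infty F(x)e^{zx}\,dx .
\]

\begin{lemma}\label{lem:weil}
Under {\rm(a)--(c)}, every admissible $F$ satisfies
\begin{align}\label{eq:weil}
\sum_\rho\Phi_F(\rho-\tfrac12)={}&2r\,\Phi_F(\tfrac12)+F(0)\log Q+\sum_{j=1}^d\ell(\mu_j,F)\\
&-2\sum_{m\ge2}\frac{\Re b(m)}{\sqrt m}F(\log m),\notag
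\end{align}
where
\[
\ell(\mu,F)=-F(0)\log\pi+\int_0^\infty\Bigl(\frac{F(0)e^{-2x}}{x}-\frac{2F(x)\,\Re e^{-(1/2+\mu)x}}{1-e^{-2x}}\Bigr)dx .
\]
\end{lemma}

\begin{proof}
This is Weil's formula. We have $\Phi_F(z)\ll_F(1+|z|)^{-2}$ for $|\Re z|\le1$. Integrating around the strip $-\frac12\le\Re s\le\frac32$ as in \cite[\S5.5]{IK}, and using the functional equation, gives
\[
\sum_\rho\Phi_F(\rho-\tfrac12)=2\,\Re\,\frac1{2\pi i}\int_{\Re z=1}\Phi_F(z)\frac{\xi'}{\xi}(\tfrac12+z)\,dz .
\]
On this line insert the Dirichlet series from (a), the formula $1/(s-a)=\int_0^\infty e^{-(s-a)x}dx$ for $a=0,1$, and Gauss's formula
\[
2\frac{\Gamma_\R'}{\Gamma_\R}(s+\mu)=-\log\pi+\int_0^\infty\Bigl(\frac{e^{-2x}}x-\frac{2e^{-(s+\mu)x}}{1-e^{-2x}}\Bigr)dx .
\]
Fourier inversion replaces each $e^{-zx}$ by $F(x)$, and \eqref{eq:weil} follows.
\end{proof}

We also need to know that the zeros of bounded height already account for the conductor, with no error term involving the degree.

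\begin{lemma}\label{lem:mass}
Under {\rm(a)--(c)} we have
\[
\sum_\rho\frac1{(1+\gamma^2)^2}\asymp\log C .
\]
\end{lemma}

\begin{proof}
For real $\sigma\ge100$ the Hadamard product (see \cite[Theorem~5.6]{IK}) gives
\[
Y(\sigma):=\sum_\rho\frac{\sigma-\beta}{(\sigma-\beta)^2+\gamma^2}=\Re\frac{\xi'}{\xi}(\sigma).
\]
The polar terms of $\xi'/\xi$ contribute at most $2/99$, and $|L'/L(\sigma)|\le d/100$ by (a). Since $|\Gamma'/\Gamma(z)-\log z|\le1/\Re z$ for $\Re z>0$, we get
\[
\Bigl|Y(\sigma)-\frac12\log Q-\frac12\sum_j\log\frac{|\sigma+\mu_j|}{2\pi}\Bigr|\le\frac d{20}.
\]
If $\Re\mu\ge-1$, then $|100+\mu|\ge99$ and $|100+\mu|\ge(3+|\mu|)/\sqrt2$. Hence $(|100+\mu|/2\pi)^2\ge1.7(3+|\mu|)$. In the other direction $|\sigma+\mu|\le\sigma(3+|\mu|)$. As $\frac14\log1.7>\frac1{20}$ and $d\le\log C$, it follows that
\[
Y(100)\ge\tfrac14\log C,\qquad Y(\sigma)\le\log\sigma\,\log C .
\]
Taking $\sigma=100$ shows that $\sum_\rho(1+\gamma^2)^{-1}\asymp\log C$, which gives the upper bound in the lemma.

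For $R\ge100$, a zero with $|\gamma|\ge R$ contributes at least $(R-1)/2\gamma^2$ to $Y(R)$. Thus
\[
\sum_{|\gamma|\ge R}\frac1{1+\gamma^2}\le\frac{2\log R}{R-1}\log C .
\]
If $R$ is a large absolute constant, there must therefore be $\gg\log C$ zeros with $|\gamma|<R$. This gives the lower bound.
\end{proof}

Our plan is to apply \eqref{eq:weil} to $L$ with a positive function $w$ whose transform is very small throughout the critical strip, except where $|\gamma|<\delta$. We then apply \eqref{eq:weil} to $\zeta_K$ with a positive definite majorant of $w$ which agrees with $w$ at the origin. When the two formulas are subtracted the discriminant cancels, and every remaining local term has the same sign.

\subsection{The test functions}

The first function is fixed:
\[
F_0(x)=(1+2|x|)e^{-2|x|},\qquad \Phi_{F_0}(z)=\frac{32}{(4-z^2)^2}.
\]
It is admissible. Since $F_0'(x)=-4xe^{-2|x|}$, we have
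\begin{equation}\label{eq:F0}
F_0(x)\ge\max(0,1-2x^2).
\end{equation}
Let $z=u+iv$ with $|u|\le\frac12$, and put $A=4-z^2$. Then $\Re A\ge\frac{15}4+v^2\ge\sqrt{15}\,|\Im A|$, so $\cos(2\arg A)\ge\frac78$. Also $|A|\le\frac{17}4(1+v^2)$. Therefore
\begin{equation}\label{eq:Phi0}
\Re\Phi_{F_0}(u+iv)\ge\frac1{(1+v^2)^2}\qquad(|u|\le\tfrac12).
\end{equation}

The other functions are even versions of the factor $e^{-\eta x\log x}$ in Lindel\"of's summation method.

\begin{definition}
Let $0<\varepsilon\le\frac1{10}$ and $0<\delta<1$. Put
\[
B=\delta^{-2},\qquad \eta=\frac2\pi(1-\varepsilon)\delta,\qquad \eta_*=\frac2\pi(1-2\varepsilon)\delta,\qquad \lambda=\frac{\varepsilon\delta^3}{6\pi}.
\]
With $\varphi(x)=\int_0^x\arcsinh y\,dy$, define
\[
w(x)=e^{-\eta B\varphi(x/B)},\qquad w_*(x)=e^{-\eta_*B\varphi(x/B)},
\]
and
\[
M=3+\int_{-\infty}^\infty(1+2x^2)w_*(x)e^{|x|/2}\,dx .
\]
\end{definition}

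Both functions decay faster than any exponential and are admissible. They satisfy $0<w\le w_*\le1$ and $w(0)=w_*(0)=1$. Since $\varphi(x)\le x^2/2$, we have $w\ge\frac12$ on $[-1,1]$.

\begin{lemma}\label{lem:test}
If $\delta$ is sufficiently small in terms of $\varepsilon$, then the following hold.
\begin{enumerate}
\item $\Phi_{w_*}(it)\ge0$ for all real $t$.
\item $w\le(1-\lambda)w_*+\lambda F_0$.
\item If $P(x)$ is $1$ or $2x^2-1$, and $|u|\le\frac12$, $|v|\ge\delta$, then
\[
|\Phi_{Pw}(u+iv)|\le\frac{\delta^4}{(1+v^2)^2}.
\]
\item $M\le H_{3\varepsilon}(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $\varphi''(x)=(1+x^2)^{-1/2}=\pi^{-1/2}\int_0^\infty y^{-1/2}e^{-y}e^{-yx^2}dy$ is a mixture of Gaussians. So it equals $\int\cos(tx)\,dm(t)$ for an absolutely continuous probability measure $m$, and
\[
\varphi(x)=\int\frac{1-\cos tx}{t^2}\,dm(t).
\]
By the L\'evy--Khintchine formula $e^{-a\varphi}$ is positive definite for every $a>0$.

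(2) Write $w/w_*=e^{-a(x)}$, where $a(x)=(\eta-\eta_*)B\varphi(x/B)$. On $[-1,1]$ we have $x^2/3\le\varphi(x)\le x^2/2$. So for $|x|\le1$ we get $4\lambda x^2\le a(x)\le1$, and hence $1-e^{-a(x)}\ge2\lambda x^2$. Since $a$ increases with $|x|$, it follows from \eqref{eq:F0} that for all $x$,
\[
1-w(x)/w_*(x)\ge\lambda\min(1,2x^2)\ge\lambda(1-F_0(x)).
\]
Thus $w\le(1-\lambda)w_*+\lambda F_0w_*$, and $w_*\le1$.

(3) The principal branch of $\arcsinh$ is holomorphic in the plane slit along $\{iy:|y|\ge1\}$. It is bounded on bounded sets, and its imaginary part is at most $\pi/2$ in absolute value. So $w$ is holomorphic off the slits $\{iy:|y|\ge B\}$ and has continuous boundary values on each side of them. Integrating $\varphi'$ along vertical segments gives
\begin{equation}\label{eq:vertical}
|w(x+iy)|\le w(x)e^{\pi\eta|y|/2}=w(x)e^{(1-\varepsilon)\delta|y|}.
\end{equation}

By symmetry we may suppose that $z=u+iv$ has $v\ge\delta$. By \eqref{eq:vertical}, at a point $\zeta=x+iy$ with $y\ge0$ we have
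\[
|P(\zeta)w(\zeta)e^{z\zeta}|\le(1+2|\zeta|^2)\,w(x)e^{|x|/2}\,e^{-\varepsilon vy}.
\]
So each half of the real line can be turned onto the positive imaginary axis. The two resulting integrals cancel over $0\le y\le B$, where $w$ is single valued. Using $e^{-a}\ll a^{-11}$ for the rest, we obtain
\[
|\Phi_{Pw}(z)|\le2\int_B^\infty(1+2y^2)e^{-\varepsilon vy}\,dy\ll_\varepsilon v^{-11}B^{-8}=\delta^{16}v^{-11}.
\]
For $v\ge\delta$ we have $v^{-11}\le4\delta^{-11}(1+v^2)^{-2}$. The bound is therefore $\ll_\varepsilon\delta^5(1+v^2)^{-2}$, which suffices.

(4) Put $x_0=B\sinh\bigl((1+\varepsilon)/2\eta_*\bigr)$. For $x\ge x_0$ the logarithmic derivative of $w_*(x)e^{x/2}$ is at most $-\varepsilon/2$. Hence $M\ll_\varepsilon x_0^3e^{x_0/2}$, and $M\le e^{x_0}$ for small $\delta$. Finally
\[
x_0\le\delta^{-2}\exp\Bigl(\frac{\pi(1+\varepsilon)}{4(1-2\varepsilon)\delta}\Bigr),
\qquad
\frac{\pi(1+\varepsilon)}{4(1-2\varepsilon)}\le\frac\pi4+2.95\,\varepsilon .\qedhere
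\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gaps}}

\begin{proof}
The function $L(s+iT)$ is again a tempered $L$-function of rank $n$ over $K$, so we may take $T=0$. It is enough to prove \eqref{eq:main} for $\varepsilon\le\frac1{10}$, with $H_{4\varepsilon}$ in place of $H_\varepsilon$.

Let $b_K(m)$ and $C_K$ be the coefficients and the analytic conductor belonging to $\zeta_K$, and write its nontrivial zeros as $\frac12+i\gamma_K$. By \eqref{eq:euler} we have $|b(m)|\le n\,b_K(m)$. By \eqref{eq:completed} we can write $\mu_j=e_j+\nu_j$ with $\Re\nu_j\ge0$, where the $e_j\in\{0,1\}$ run $n$ times through the parameters of $\zeta_K$.

Put $F=(1-\lambda)w_*+\lambda F_0$, so that $F\ge w$ and $F(0)=w(0)=1$. From the formula \eqref{eq:weil} for $L$ and $w$, subtract $n$ times the formula for $\zeta_K$ and $F$. This gives
\begin{align}\label{eq:difference}
\sum_\rho\Phi_w(\rho-\tfrac12)={}&n\sum_{\gamma_K}\Phi_F(i\gamma_K)-2n\,\Phi_F(\tfrac12)+\log q+\sum_{j=1}^d\Delta_j\\
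&+2\sum_{m\ge2}\frac{n\,b_K(m)F(\log m)-\Re b(m)\,w(\log m)}{\sqrt m},\notag
\end{align}
where
\[
\Delta_j=2\int_0^\infty\bigl(F(x)-w(x)\Re e^{-\nu_jx}\bigr)\frac{e^{-(1/2+e_j)x}}{1-e^{-2x}}\,dx .
\]

We bound the right side of \eqref{eq:difference} from below. Every term of the sum over $m$ is nonnegative, and $\Phi_F(\frac12)\le M$. By hypothesis the $\gamma_K$ are real. So Lemma~\ref{lem:test}(1), inequality \eqref{eq:Phi0} and Lemma~\ref{lem:mass} give
\[
\sum_{\gamma_K}\Phi_F(i\gamma_K)\ge\lambda\sum_{\gamma_K}\frac1{(1+\gamma_K^2)^2}\gg\lambda\log C_K .
\]

We estimate the $\Gamma$-factors one at a time and uniformly in their complex parameters, as is done in \cite{Bo} to bound gaps under the Riemann Hypothesis for $L$. The integrand of $\Delta_j$ is nonnegative. On $[0,1]$ we have $F\ge w\ge\frac12$ and $1-e^{-2x}\le2x$. So if $|\nu_j|\ge1$, then
\[
\Delta_j\ge\frac1{10}\int_{1/|\nu_j|}^1\frac{1-\Re e^{-\nu_jx}}x\,dx\ge\frac{\log|\nu_j|-2}{10}.
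\]
The last step holds because an integration by parts bounds $\bigl|\int_{1/|\nu_j|}^1e^{-\nu_jx}dx/x\bigr|$ by $2$. It follows in all cases that $\log(3+|\mu_j|)\le3+10\Delta_j$. Since $\log C_K\ge\log d_K+[K:\Q]$, we get
\[
\log C\le3n\log C_K+\log q+10\sum_j\Delta_j .
\]
Inserting these estimates in \eqref{eq:difference}, we find an absolute constant $c_1>0$ such that
\[
\sum_\rho\Phi_w(\rho-\tfrac12)\ge c_1\lambda\log C-2nM .
\]

On the other hand $|\Phi_w(z)|\le M$ whenever $|\Re z|\le\frac12$. Use this for the zeros with $|\gamma|<\delta$, and use Lemma~\ref{lem:test}(3) and Lemma~\ref{lem:mass} for the others. With an absolute constant $c_2$,
\[
\sum_\rho\Phi_w(\rho-\tfrac12)\le M\,N(0,\delta)+c_2\delta^4\log C .
\]
Because $\lambda=\varepsilon\delta^3/6\pi$, we have $c_2\delta^4\le c_1\lambda/2$ once $\delta$ is small in terms of $\varepsilon$. Then
\[
N(0,\delta)+n\ge\frac{c_1\lambda}{4M}\log C\ge\frac{\log C}{H_{4\varepsilon}(\delta)}
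\]
for small $\delta$, by Lemma~\ref{lem:test}(4). This proves \eqref{eq:main}.

For \eqref{eq:rate}, put $X=C(T)^{1/n}$ and $\delta=(\pi/4+2\varepsilon)/\log\log\log X$. When $X$ is large we have $\delta\le\delta_0$ and $H_\varepsilon(\delta)<\log X$, so the right side of \eqref{eq:main} is positive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Take $\varepsilon=1$ and $\delta=\min(u/2,\delta_0)$. If $T$ is the midpoint of a gap of length $u$, then \eqref{eq:main} gives $\log C(T)^{1/n}\le H_1(\delta)$. So $d_K$ is bounded, and there are finitely many such fields by the Hermite--Minkowski theorem.

Let $\chi$ be a unitary Hecke character which is not a power of the norm. The same inequality bounds the conductor and the archimedean parameters of $\chi|\cdot|^{iT}$. It therefore confines this character to a compact subset of the character group of the id\`ele class group. A compact set meets only finitely many cosets of the open subgroup formed by the powers of the norm.

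It remains to consider $\zeta_K$ itself. Apply the proof of Theorem~\ref{thm:gaps} to $\zeta_K(s+iT)$. The poles move to $-iT$ and $1-iT$, which does not affect Lemma~\ref{lem:mass}. They add $2\Re\Phi_w(\frac12-iT)\ge-2M$ to the right side of \eqref{eq:difference}. This changes only a numerical constant, so $d_K$ is again bounded.
\end{proof}

\section{Positivity and Rankin--Selberg $L$-functions}\label{sec:RS}

Now let $L(s)=L(s,\Pi\times\tilde\Pi)$, which has degree $d=n^2[K:\Q]$. It satisfies (a)--(c) with $r=1$. The convergence and the bounds on the local parameters are due to Jacquet and Shalika \cite{JS}. For the poles, the functional equation and the order of growth, see \cite{MW} and \cite{GS}. In addition,
\begin{equation}\label{eq:finitepos}
b(m)\ge0\quad\text{for all }m,
\end{equation}
including powers of ramified primes \cite[Lemma~a]{HR}.

The parameters $\mu_j$ may be complex and may have negative real part, so a single $\Gamma$-factor has no useful sign. Taken together they satisfy an analogue of \eqref{eq:finitepos}. Positivity of the same kind is used by Chenevier \cite{Ch} for algebraic representations.

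\begin{lemma}\label{lem:arch}
For $x>0$ we have $\sum_{j=1}^de^{-\mu_jx}\ge0$.
\end{lemma}

\begin{proof}
We consider each archimedean place separately. Let $\phi$ be the Langlands parameter of $\Pi$ there. Since $\Pi$ is unitary, the local factor is $L(s,\phi\otimes\bar\phi)$. We use the fact that $e^{-|k-k'|x/2}$ is a positive definite kernel on the integers.

At a complex place, $\phi$ is a sum of characters $(z/|z|)^{k_a}(z\bar z)^{\nu_a}$, and the local factor is $\prod_{a,b}\Gamma_\CC(s+\nu_a+\bar\nu_b+|k_a-k_b|/2)$. With $u_a=e^{-\nu_ax}$, its contribution is
\[
(1+e^{-x})\sum_{a,b}u_a\bar u_b\,e^{-|k_a-k_b|x/2}\ge0 .
\]

At a real place the Weil group is $\CC^\times\cup J\CC^\times$, and $\phi=\bigoplus_a\sigma_a\otimes|\cdot|^{\nu_a}$. Each $\sigma_a$ is the trivial character, the sign character, or the representation induced from $(z/|z|)^k$ with $k\ge1$. These have local factors $\Gamma_\R(s)$, $\Gamma_\R(s+1)$ and $\Gamma_\CC(s+k/2)$. For a sum $\sigma$ of such representations, let $W(\sigma)$ be the multiset of its weights on the unit circle; it is symmetric about $0$. Checking the three cases shows that the sum of $e^{-\mu x}$ over the parameters $\mu$ of $\sigma$ is
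\[
\frac{1+e^{-x}}2\sum_{k\in W(\sigma)}e^{-|k|x/2}+\frac{1-e^{-x}}2\tr\sigma(J).
\]
Apply this to each $\sigma_a\otimes\sigma_b$, and again put $u_a=e^{-\nu_ax}$. The place contributes
\[
\frac{1+e^{-x}}2\sum_{a,b}\sum_{\substack{k\in W(\sigma_a)\\k'\in W(\sigma_b)}}u_a\bar u_b\,e^{-|k-k'|x/2}
+\frac{1-e^{-x}}2\Bigl|\sum_au_a\tr\sigma_a(J)\Bigr|^2\ge0 .\qedhere
\]
\end{proof}

We now use a nonnegative test function which vanishes at the origin, so that the conductor disappears from the explicit formula. Sign conditions of this type appear in the work of Bourgain, Clozel and Kahane \cite{BCK}.

\begin{proof}[Proof of Theorem~\ref{thm:RS}]
As before we take $\varepsilon\le\frac1{10}$ and prove the bound with $H_{4\varepsilon}$. Let $P(x)=2x^2-1$ and
\[
G=F_0+Pw .
\]
Then $G$ is admissible and $G(0)=0$. Where $P\ge0$ it is clear that $G\ge0$. Where $P<0$ we have $Pw\ge P\ge-F_0$ by \eqref{eq:F0}, so $G\ge0$ there too. Lemma~\ref{lem:weil}, together with \eqref{eq:finitepos} and Lemma~\ref{lem:arch}, gives
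\begin{align*}
\sum_\rho\Phi_G(\rho-\tfrac12)={}&2\Phi_G(\tfrac12)-2\int_0^\infty\frac{G(x)e^{-x/2}}{1-e^{-2x}}\sum_je^{-\mu_jx}\,dx\\
&-2\sum_{m\ge2}\frac{b(m)}{\sqrt m}G(\log m)\\
\le{}&2\Phi_G(\tfrac12)\le2M .
\end{align*}

Put $Z=\sum_\rho(1+\gamma^2)^{-2}$. By \eqref{eq:Phi0}, the function $F_0$ contributes at least $Z$ to the sum over zeros. By Lemma~\ref{lem:test}(3), the contribution of $Pw$ is at most $M\,N(0,\delta)+\delta^4Z$ in absolute value. Hence
\[
(1-\delta^4)Z\le M\bigl(N(0,\delta)+2\bigr).
\]
We have $Z\gg\log C$ by Lemma~\ref{lem:mass}, and $M\le H_{3\varepsilon}(\delta)$ by Lemma~\ref{lem:test}(4). So $N(0,\delta)+1\ge\log C/H_{4\varepsilon}(\delta)$ for small $\delta$. The bound for the lowest zero follows in the same way as \eqref{eq:rate}.
\end{proof}

\begin{remark}
This proof is a quantitative form of Landau's theorem that a Dirichlet series with nonnegative coefficients is singular at the real point of its line of convergence. That is why it detects zeros only near the real axis. Moving to height $T$ would multiply $G$ by $\cos Tx$ and destroy its sign.
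\end{remark}

\end{document}
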